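\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}
\usepackage{theorem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tree}{\mathbf{T}}
\newcommand{\dead}{\mathbf{D}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{theorem}[lemma]{Theorem.}
\theorembodyfont{\normalfont}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]
  {\begin{numbered}{\normalfont\bfseries #1}\normalfont}{\end{numbered}}
\newenvironment{proof}
  {\par\noindent\emph{Proof.}\ }{\hspace*{\fill}$\Box$\par\medskip}

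\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
  {\LARGE Solving abstract Dyson--Schwinger equations\\[4pt] order by order}

  \bigskip
\end{center}

\begin{abstract}\footnotesize
  We give a short and complete proof of Kock's theorem that, for a finitary
  polynomial endofunctor $P$ over groupoids, the groupoid of $P$-trees is the
  homotopy initial $(1+P)$-algebra, and thus the universal solution of the
  Dyson--Schwinger equation $X=1+P(X)$.  Removal of the bottom node is shown to
  be an equivalence by using that isomorphic maps into a set are equal.  Since
  this operation lowers the number of nodes, the conditions on a homomorphism
  out of the groupoid of trees, and on a $2$-cell between two homomorphisms,
  are triangular systems, which are solved as one solves for a perturbation
  series.  The proof works from the definitions, and needs neither a colimit of
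  approximations nor any continuity property of $P$.  It also covers equations
  of Foissy type and operations of infinite arity.
\end{abstract}

{\footnotesize\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

The combinatorial Dyson--Schwinger equations of Bergbauer and
Kreimer~\cite{BK} describe how a Green function is assembled from smaller copies
of itself.  Their unknown is a power series in a coupling constant, and they have
exactly one solution for an elementary reason: each coefficient is prescribed by
the preceding ones.

Kock~\cite{K-DSE} lifted these equations from series to groupoids, where
symmetry factors are carried by automorphism groups.  An equation then has the
form
$$
X \simeq 1+P(X),
$$
with $P$ a finitary polynomial endofunctor.  Such an equation may have many
solutions, and, following Lambek~\cite{Lambek}, the right one is singled out by a
universal property.  The theorem on which the theory rests
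\cite[Theorem~6.2]{K-DSE} identifies it: \emph{the homotopy initial
$(1+P)$-algebra is the groupoid $\tree$ of $P$-trees}.  The analogue over sets
is in~\cite{K-trees}.

The proof in \cite{K-DSE} verifies that $\tree$ is a solution, by matching
objects and automorphism groups on the two sides.  Initiality is left out, with
the indication that it goes by induction on the number of nodes.  A complete
proof is contained in the work of Gepner, Haugseng and Kock
\cite[\S\S4.1--4.3 and \S5.2]{GHK}, who follow the method of
Ad\'amek~\cite{Adamek}.  Reduced to what the present statement requires, and
with $Q=1+P$, that method consists in showing
\begin{enumerate}
  \item that the homotopy colimit of
  $\emptyset\to Q(\emptyset)\to Q^2(\emptyset)\to\cdots$ is a homotopy initial
  algebra, provided $Q$ preserves it;
  \item that $Q$ does preserve it;
  \item that $Q^n(\emptyset)$ is a groupoid of trees of bounded height, by
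  decomposing trees at the bottom node;
  \item that these identifications respect the transition maps and pass to the
  colimit.
\end{enumerate}

\bigskip

In this note we keep only the decomposition at the bottom node, and replace all
the rest by the elementary argument for power series.  This is possible because
$\tree$ is a plain disjoint union $\sum_n\tree_n$, indexed by the number of
nodes.  A map out of $\tree$ is therefore a sequence of independent
`coefficients', and there are no transition maps to respect.  The homomorphism
condition expresses each coefficient in terms of the earlier ones.  The condition
on a $2$-cell has the same form, so existence, uniqueness and coherence all come
out of one recursion (Lemma~\ref{lem:triangular}).

The decomposition itself (Lemma~\ref{lem:cut}) is made simple by cutting trees
instead of grafting them.  Cutting involves no choices, and the compatibilities
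to be checked concern maps into a \emph{set} of edges, where isomorphic maps are
equal.  No preliminary study of corollas or of automorphism groups is needed.

\bigskip

Several ingredients are borrowed.  The decomposition at the bottom node and the
suggestion to count nodes are Kock's.  Rewriting the homomorphism condition as
$f=a\,Q(f)\,d$, with $d$ inverse to the structure map, is the method of recursive
coalgebras of Osius~\cite{Osius} and Taylor~\cite{Taylor}; for the fact that
recursive or well-founded fixpoints in ordinary categories are initial, see
\cite{CUV} and~\cite{AMM}.  Dependence on smaller indices only is the idea behind
the contractive maps of Birkedal, M\o gelberg, Schwinghammer and
St\o vring~\cite{BMSS}, and behind the well-founded functors of Alexandru, Urbat
and Wi\ss mann~\cite{AUW}, whose recursion theorem is the closest
$1$-categorical relative of Proposition~\ref{prop:graded}.  Homotopy initial
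algebras are studied in type theory by Awodey, Gambino and
Sojakova~\cite{AGS}, and W-types in groupoids are constructed by
Vidmar~\cite{Vidmar}.  None of these results is invoked below.  Our contribution
is the proof: running the recursion on a groupoid of maps, so that it disposes of
the $2$-cells too, and the treatment of the cutting functor.

We prove Kock's theorem in its full generality, with arbitrary groupoids of
colours and operations.  We do not treat the extension to $\infty$-groupoids
obtained in~\cite{GHK}, nor the Fa\`a di Bruno formula, a separate theorem which
\cite{K-DSE} quotes from~\cite{GKT}.

\bigskip

Section~\ref{sec:triangular} explains the recursion, without reference to trees.
Section~\ref{sec:trees} recalls the definitions and establishes the
decomposition.  The theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:variants} records two variants that come with the same proof.

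\section{Triangular systems}
\label{sec:triangular}

\begin{para}{Example: a quadratic equation.}
  Inserting $X=\sum_n c_n\alpha^n$ into $X=1+\alpha B_+(X^2)$ gives
  $$
  c_0=1,\qquad c_n=\sum_{k+l=n-1}B_+(c_kc_l)\quad (n>0).
  $$
  This system has the shape $c_n=\Phi_n(c_0,\dots,c_{n-1})$, and nothing else is
  needed to see that it has exactly one solution.  We now let the unknowns range
  over groupoids.
\end{para}

\begin{para}{Triangular functors and their fixpoints.}
  Let $C=\prod_n C_n$ be a product of groupoids, indexed by a well-ordered set
  (for the main theorem, by $\N$).  A functor $\Phi:C\to C$ is
  \emph{triangular} if there are functors $\Phi_n:\prod_{k<n}C_k\to C_n$ such
  that
  $$
  \Phi(x)_n=\Phi_n(x_{<n})
  $$
  for objects and arrows alike.  Here $x_{<n}=(x_k)_{k<n}$.

  The groupoid $\Fix(\Phi)$ has as objects the pairs $(x,\theta)$ with
  $\theta:x\to\Phi(x)$ an arrow of $C$.  An arrow $(x,\theta)\to(x',\theta')$ is
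  an arrow $u:x\to x'$ such that $\theta'\circ u=\Phi(u)\circ\theta$.  Recall
  that a groupoid is \emph{contractible} when it is nonempty and has exactly one
  arrow from any object to any object.
\end{para}

\begin{lemma}\label{lem:triangular}
  If $\Phi$ is triangular, then $\Fix(\Phi)$ is contractible.
\end{lemma}

\begin{proof}
  The recursion $x_n=\Phi_n(x_{<n})$ defines an object $(x,\id)$.  An arrow
  between any two objects $(x,\theta)$ and $(x',\theta')$ is a family of arrows
  $u_n:x_n\to x'_n$ satisfying
  $$
  u_n=(\theta'_n)^{-1}\circ\Phi_n(u_{<n})\circ\theta_n ,
  $$
  and this recursion has exactly one solution.
\end{proof}

\section{Polynomial functors and their trees}
\label{sec:trees}

The notions in this section are those of \cite{K-DSE} and \cite{K-data}, written
out far enough for the proofs to be checked.  We use juxtaposition for composition
of functors and for whiskering, and $\circ$ for composition of arrows and of
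$2$-cells.  A \emph{set} is a groupoid with only identity arrows.

\begin{para}{Groupoids over $I$.}\label{slice}
  Fix a groupoid $I$.  The objects of the $2$-category $\Grpd_{/I}$ are
  groupoids $X$ equipped with a functor $\pi_X:X\to I$.  A \emph{map over $I$}
  is a functor $f:X\to Y$ together with a \emph{structure isomorphism}
  $\phi_f:\pi_X\Rightarrow\pi_Yf$.  A \emph{$2$-cell} $u:f\Rightarrow f'$ is a
  natural isomorphism with $\pi_Yu\circ\phi_f=\phi_{f'}$.  Maps and $2$-cells
  form a groupoid $\Map_I(X,Y)$.  The terminal object $1$ is $\id:I\to I$.  We
  shall use three facts.
  \begin{itemize}
    \item[(a)] $\Map_I(\sum_nX_n,Y)=\prod_n\Map_I(X_n,Y)$.
    \item[(b)] A map over $I$ whose underlying functor is an equivalence has a
    pseudo-inverse over $I$.  Hence whiskering with it, on either side, is
    bijective on the $2$-cells between two given maps.
    \item[(c)] If $S$ is a set over $I$, then $\Map_I(X,S)$ is a set.  In
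    particular, isomorphic maps into $S$ are equal.
  \end{itemize}
  Facts (a) and (c) are immediate from the definitions.  For (b), choose a
  functor $g$ and a natural isomorphism $fg\Rightarrow\id$.  There is exactly
  one $\phi_g$ making this a $2$-cell, so $f$ has a right pseudo-inverse over
  $I$.  For the same reason so has $g$, and therefore $gf\cong\id$ over $I$ as
  well.
\end{para}

\begin{para}{The functor $P$.}
  Fix a diagram of groupoids
  $$
  I\stackrel{s}{\longleftarrow}E\stackrel{p}{\longrightarrow}B
  \stackrel{t}{\longrightarrow}I .
  $$
  For $b\in B$, the homotopy fibre $E_b$ is the groupoid of pairs
  $(e,\psi:p(e)\to b)$, and it lies over $I$ by means of $s$.  An arrow
  $\beta:b\to b'$ induces an isomorphism $\beta_!:E_b\to E_{b'}$ over $I$,
  namely $(e,\psi)\mapsto(e,\beta\circ\psi)$.  We assume that the diagram is
  \emph{finitary}: each $E_b$ is equivalent to a finite set.

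  The polynomial functor $P=t_!\,p_*\,s^*$ is given explicitly as follows.  An
  object of $P(X)$ is a pair $(b,x)$ with $b\in B$ and $x\in\Map_I(E_b,X)$, and
  it lies over $t(b)$.  An arrow $(b,x)\to(b',x')$ is a pair $(\beta,\xi)$ with
  $\beta:b\to b'$ and $\xi:x\Rightarrow x'\beta_!$ a $2$-cell.  Composition is
  $$
  (\beta',\xi')\circ(\beta,\xi)=(\beta'\circ\beta,\ \xi'\beta_!\circ\xi).
  $$
  Maps and $2$-cells act by postcomposition: $P(f)(b,x)=(b,fx)$, and $P(u)$ has
  components $(\id_b,ux)$.  Thus $P$ is a strict $2$-endofunctor of
  $\Grpd_{/I}$, and so is $1+P$, which sends $X$ to $I+P(X)$.
\end{para}

\begin{para}{Trees.}\label{trees}
  A \emph{tree} \cite{K-trees} is a diagram of finite sets
  $$
  A\longleftarrow M\longrightarrow N\stackrel{\out}{\longrightarrow}A ,
  $$
  with $A$ the set of edges and $N$ the set of nodes, subject to three
  conditions.  First, $\out$ is injective.  Second, the left-hand map identifies
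  $M$ with the complement of a single edge, the \emph{root}.  The fibre $M_v$
  over a node $v$ is then its set of input edges.  Third, from any edge the root
  is reached in finitely many steps $m\mapsto\out(v)$, where $m\in M_v$.  A
  \emph{leaf} is an edge outside the image of $\out$.

  If the root is a leaf, the third condition forces the tree to be
  \emph{trivial}, with one edge and no nodes.  Otherwise the root is $\out(v)$
  for a unique \emph{bottom node} $v$.  Each $m\in M_v$ is then the root of a
  \emph{branch} $D_m$, made up of the edges whose walk to the root meets $m$ and
  the nodes having these edges as outputs.  The tree is the disjoint union of its
  root, its bottom node and its branches.  Conversely, disjoint copies of
  finitely many trees can always be grafted onto a new bottom node.
\end{para}

\begin{para}{$P$-trees.}\label{Ptrees}
  A \emph{$P$-tree} is a diagram
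  $$
  \xymatrix{
  A\ar[d]_i & M\ar[l]\ar[r]\ar[d]_e & N\ar[r]\ar[d]^b & A\ar[d]^i\\
  I & E\ar[l]^s\ar[r]_p & B\ar[r]_t & I}
  $$
  whose top row is a tree, with a specified natural isomorphism in each square,
  the middle square being a homotopy pullback.  We denote the components of the
  three isomorphisms, for $v\in N$ and $m\in M_v$, by
  $$
  \phi_m:i_m\to s(e_m),\qquad \psi_m:p(e_m)\to b_v,\qquad
  \tau_v:i_{\out(v)}\to t(b_v).
  $$
  Sets of edges lie over $I$ by means of the colouring $i$.  The data
  $(e_m,\psi_m,\phi_m)_{m\in M_v}$ are then literally a map over $I$
  $$
  j_v:M_v\longrightarrow E_{b_v},
  $$
  and the pullback condition says that every $j_v$ is an equivalence.

  An \emph{isomorphism of $P$-trees} $T\to T'$ is an isomorphism $h$ of the top
  rows together with arrows $\gamma_z:i_z\to i'_{hz}$,
  $\kappa_m:e_m\to e'_{hm}$ and $\beta_v:b_v\to b'_{hv}$ (for $z\in A$, $m\in M$,
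  $v\in N$), compatible with the three squares:
  \begin{gather}
    \phi'_{hm}\circ\gamma_m=s(\kappa_m)\circ\phi_m,\qquad
    \psi'_{hm}\circ p(\kappa_m)=\beta_v\circ\psi_m\qquad(m\in M_v),
    \label{eq:in}\\
    \tau'_{hv}\circ\gamma_{\out(v)}=t(\beta_v)\circ\tau_v .\label{eq:out}
  \end{gather}
  The pair $(h,\gamma)$ restricts to a map $\sigma_v:M_v\to M'_{hv}$ over $I$,
  and \eqref{eq:in} says exactly that the $\kappa_m$ form a $2$-cell
  $(\beta_v)_!\,j_v\Rightarrow j'_{hv}\,\sigma_v$.

  We write $\tree$ for the groupoid of $P$-trees, placed over $I$ by the colour
  of the root.  (It is essentially small, and we treat it as small.)  We have
  $\tree=\sum_{n\in\N}\tree_n$, where $\tree_n$ consists of the $P$-trees with
  $n$ nodes.
\end{para}

\begin{lemma}\label{lem:cut}
  Removal of the bottom node defines an equivalence over $I$
  $$
  d:\tree\longrightarrow 1+P(\tree),
  $$
  which takes $\tree_n$ into $1+P(\sum_{k<n}\tree_k)$.
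\end{lemma}

\begin{proof}
  A trivial $P$-tree is one edge with a colour, and an isomorphism of such is an
  arrow of $I$.  So the root colour gives an equivalence from $\tree_0$ to the
  summand $1$.

  Let $T$ have bottom node $v$.  Write $S=M_v$, $b=b_v$, $j=j_v$, and let
  $y:S\to\tree$ be the map $m\mapsto D_m$, with identity structure isomorphism.
  Let $r:E_b\to S$ be the pseudo-inverse of $j$ over $I$, which exists by
  \ref{slice}(b) and is unique by \ref{slice}(c).  Put
  $$
  d(T)=(b,\,yr).
  $$

  An isomorphism $T\to T'$ sends bottom node to bottom node and branches to
  branches, and its arrow $\gamma$ at the root is prescribed by \eqref{eq:out}.
  By \ref{Ptrees} it therefore amounts to an arrow $\beta:b\to b'$, a bijection
  $\sigma:S\to S'$ over $I$, and two $2$-cells
  $$
  \kappa:\beta_!\,j\Rightarrow j'\sigma,\qquad \eta:y\Rightarrow y'\sigma ,
  $$
  where $\eta$ lists the isomorphisms between the branches.  Whiskering with
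  $r'$ puts the $2$-cells $\kappa$ in bijection with the $2$-cells
  $r'\beta_!\,j\Rightarrow\sigma$.  By \ref{slice}(c), each $\beta$ thus admits
  exactly one pair $(\sigma,\kappa)$, with $\sigma=r'\beta_!\,j$; this $\sigma$
  is bijective, being an equivalence of sets.  So an isomorphism $T\to T'$ is just
  a pair $(\beta,\eta)$.

  By \ref{slice}(c) again, $\sigma r=r'\beta_!$.  Since $r$ is an equivalence,
  $\eta\mapsto\eta r$ is a bijection from the $2$-cells $y\Rightarrow y'\sigma$
  to the $2$-cells $yr\Rightarrow y'r'\beta_!$.  Hence
  $$
  d(\beta,\eta)=(\beta,\,\eta r)
  $$
  is a bijection from the isomorphisms $T\to T'$ to the arrows $d(T)\to d(T')$.
  It respects composition, as
  $(\eta'\sigma\circ\eta)r=\eta'r'\beta_!\circ\eta r$.  So $d$ is a fully
  faithful functor, and by \eqref{eq:out} the arrows $\tau_v$ make it a map
  over~$I$.

  For essential surjectivity, let $(b,x)\in P(\tree)$, and choose a finite set
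  $S$ with an equivalence $j:S\to E_b$.  Graft copies of the trees $x(jm)$,
  $m\in S$, onto a new node decorated by $b$ and $j$.  For $\phi_m$ take the
  inverse of the structure isomorphism of $x$ at $jm$, and give the new root the
  colour $t(b)$, with $\tau=\id$.  The resulting $P$-tree $T$ has $y\cong xj$
  over $I$, whence $d(T)\cong(b,xjr)\cong(b,x)$.

  The last assertion holds because each branch of a tree has fewer nodes than
  the tree itself.
\end{proof}

\begin{para}{Grafting and $B_+$-operators.}\label{graft}
  The preimages exhibited in the proof define a pseudo-inverse of $d$ over $I$,
  $$
  g:1+P(\tree)\longrightarrow\tree .
  $$
  It sends a colour to the trivial tree of that colour, and it sends $(b,x)$ to
  the trees $x$ grafted onto $b$.  This is the structure map considered
  in~\cite{K-DSE}, from whose restrictions $\Map_I(E_b,\tree)\to\tree$ the
  $B_+$-operators are obtained.
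\end{para}

\section{The universal solution}
\label{sec:main}

\begin{para}{Homotopy initial algebras.}
  Let $Q$ be a strict $2$-endofunctor of $\Grpd_{/I}$, such as $1+P$.  A
  \emph{$Q$-algebra} is an object $X$ with a map $a:Q(X)\to X$ over $I$.  A
  \emph{homomorphism} $(W,g)\to(X,a)$ is a map $f:W\to X$ over $I$ together with
  a $2$-cell $\theta:fg\Rightarrow a\,Q(f)$.  The homomorphisms form a groupoid,
  in which an arrow $(f,\theta)\to(f',\theta')$ is a $2$-cell
  $u:f\Rightarrow f'$ such that
  \begin{equation}\label{eq:2cell}
    \theta'\circ ug=a\,Q(u)\circ\theta .
  \end{equation}
  The algebra $(W,g)$ is \emph{homotopy initial} if this groupoid is
  contractible for every $(X,a)$.
\end{para}

\begin{para}{Graded solutions.}
  Call an algebra $(W,g)$ a \emph{graded solution} if $g$ has a pseudo-inverse
  $d$ over $I$, and $W$ is a sum $\sum_nW_n$ over a well-ordered set, in such a
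  way that each restriction $d|_{W_n}$ factors as
  $$
  W_n\stackrel{d_n}{\longrightarrow}Q(W_{<n})\longrightarrow Q(W).
  $$
  Here $W_{<n}=\sum_{k<n}W_k$, and the second map is $Q$ of the inclusion.
\end{para}

\begin{prop}\label{prop:graded}
  Every graded solution is a homotopy initial algebra.
\end{prop}

\begin{proof}
  Given an algebra $(X,a)$, consider the endofunctor
  $$
  \Phi(f)=a\,Q(f)\,d \qquad\text{of}\qquad
  \Map_I(W,X)=\prod_n\Map_I(W_n,X).
  $$
  The restriction of $\Phi(f)$ to $W_n$ is $a\,Q(f|_{W_{<n}})\,d_n$, and the same
  formula holds for $2$-cells.  So $\Phi$ is triangular, and $\Fix(\Phi)$ is
  contractible by Lemma~\ref{lem:triangular}.

  It remains to recognise $\Fix(\Phi)$ as the groupoid of homomorphisms.  Choose
  a $2$-cell $\iota:\id\Rightarrow gd$.  As $d$ is an equivalence,
  $\theta\mapsto\bar\theta=\theta d\circ f\iota$ is a bijection from the
  $2$-cells $fg\Rightarrow a\,Q(f)$ to the $2$-cells $f\Rightarrow\Phi(f)$.  For
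  $u:f\Rightarrow f'$, the interchange law gives
  $$
  \bar\theta'\circ u=(\theta'\circ ug)d\circ f\iota,\qquad
  \Phi(u)\circ\bar\theta=(a\,Q(u)\circ\theta)d\circ f\iota .
  $$
  These agree if and only if \eqref{eq:2cell} holds, again because $d$ is an
  equivalence.  The two groupoids are therefore isomorphic.
\end{proof}

\begin{theorem}\label{thm:main}
  {\normalfont(Kock \cite[Theorem~6.2]{K-DSE})}
  Let $P$ be a finitary polynomial endofunctor of $\Grpd_{/I}$.  Then grafting
  is an equivalence $g:1+P(\tree)\to\tree$, and it makes the groupoid $\tree$ of
  $P$-trees the homotopy initial $(1+P)$-algebra.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:cut} and \ref{graft}, the algebra $(\tree,g)$ is a solution
  graded by the number of nodes.  Apply Proposition~\ref{prop:graded}.
\end{proof}

\begin{para}{Example: solutions without a grading.}
  Take $I$ to be a point and $P(X)=X$, so that $\tree\simeq\N$, with zero and
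  successor as structure map.  For any groupoid $Y$, the sum $\N+Y$ is another
  solution, the successor being extended by the identity of $Y$.  If $Y$ has an
  object $y$, this solution is not initial, since a homomorphism $f$ to $\N$
  would satisfy $f(y)=f(y)+1$.  So the grading cannot be dropped from
  Proposition~\ref{prop:graded}.
\end{para}

\section{Foissy equations; infinite arities}
\label{sec:variants}

The groupoid form of the equations of Foissy~\cite{Foissy} is $X\simeq P(X)$.
Its least solution is described in \cite[\S9]{K-DSE} in terms of \emph{dead}
$P$-trees, those with no leaves.

\begin{prop}
  The groupoid $\dead$ of dead $P$-trees is the homotopy initial $P$-algebra.
\end{prop}

\begin{proof}
  A $P$-tree is dead precisely when it has a bottom node and all its branches
  are dead.  Hence $d$ restricts to an equivalence $\dead\to P(\dead)$.  This
  solution is graded by the number of nodes, so Proposition~\ref{prop:graded}
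  applies with $Q=P$.
\end{proof}

\begin{para}{Well-founded trees.}
  Suppose finally that the fibres $E_b$ are equivalent to sets of arbitrary
  size.  Then $P$ need not preserve sequential colimits, but we never used that
  it does.  Define a \emph{well-founded tree} as in \ref{trees}, replacing
  finiteness by the requirement that there be no infinite sequence of edges
  $z_0,z_1,\dots$ in which each $z_{k+1}$ is an input of a node with output
  $z_k$.  Decorations are as in~\ref{Ptrees}.
\end{para}

\begin{prop}
  If every $E_b$ is equivalent to a set, then the groupoid of well-founded
  $P$-trees is the homotopy initial $(1+P)$-algebra.
\end{prop}

\begin{proof}
  Let $\lambda$ be an infinite cardinal bounding the arities.  A well-founded
  $P$-tree has at most $\lambda$ edges at each distance from the root, hence at
  most $\lambda$ in all, so the groupoid is essentially small.  Assign ordinals
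  to the edges of a tree by well-founded recursion: $\rk(z)=0$ for a leaf $z$,
  and $\rk(\out(v))=\sup_{m\in M_v}(\rk(m)+1)$.  Grade the trees by the rank of
  the root.  This is invariant under isomorphism, and strictly smaller for a
  branch than for the whole tree.  Branches of well-founded trees are
  well-founded, and so is the result of grafting any set of well-founded trees
  onto a node.  The proof of Lemma~\ref{lem:cut} therefore applies, with $S$ now
  an arbitrary set, and yields a graded solution.  Proposition~\ref{prop:graded}
  concludes.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Adamek}
J.~Ad\'amek.
\emph{Free algebras and automata realizations in the language of categories}.
Comment. Math. Univ. Carolinae 15 (1974), 589--602.

\bibitem{AMM}
J.~Ad\'amek, S.~Milius and L.~S.~Moss.
\emph{On well-founded and recursive coalgebras}.
Proceedings of FoSSaCS 2020. arXiv:1910.09401.

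\bibitem{AUW}
C.~Alexandru, H.~Urbat and T.~Wi\ss mann.
\emph{Intrinsically correct algorithms and recursive coalgebras}.
Proc. ACM Program. Lang. 10, PLDI (2026), article 231. arXiv:2512.10748.

\bibitem{AGS}
S.~Awodey, N.~Gambino and K.~Sojakova.
\emph{Homotopy-initial algebras in type theory}.
J. ACM 63 (2017). arXiv:1504.05531.

\bibitem{BK}
C.~Bergbauer and D.~Kreimer.
\emph{Hopf algebras in renormalization theory: locality and Dyson--Schwinger
equations from Hochschild cohomology}.
IRMA Lect. Math. Theor. Phys. 10 (2006), 133--164. arXiv:hep-th/0506190.

\bibitem{BMSS}
L.~Birkedal, R.~E.~M\o gelberg, J.~Schwinghammer and K.~St\o vring.
\emph{First steps in synthetic guarded domain theory: step-indexing in the topos
of trees}.
Log. Methods Comput. Sci. 8 (2012). arXiv:1208.3596.

\bibitem{CUV}
V.~Capretta, T.~Uustalu and V.~Vene.
\emph{Recursive coalgebras from comonads}.
Inform. and Comput. 204 (2006), 437--468.

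\bibitem{Foissy}
L.~Foissy.
\emph{Fa\`a di Bruno subalgebras of the Hopf algebra of planar trees from
combinatorial Dyson--Schwinger equations}.
Adv. Math. 218 (2008), 136--162. arXiv:0707.1204.

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks.
\emph{Groupoids and Fa\`a di Bruno formulae for Green functions in bialgebras of
trees}.
Adv. Math. 254 (2014), 79--117. arXiv:1207.6404.

\bibitem{GHK}
D.~Gepner, R.~Haugseng and J.~Kock.
\emph{$\infty$-Operads as analytic monads}.
Int. Math. Res. Notices (2022). arXiv:1712.06469.

\bibitem{K-trees}
J.~Kock.
\emph{Polynomial functors and trees}.
Int. Math. Res. Notices (2011), 609--673. arXiv:0807.2874.

\bibitem{K-data}
J.~Kock.
\emph{Data types with symmetries and polynomial functors over groupoids}.
Proceedings of MFPS 28 (Bath, 2012). arXiv:1210.0828.

\bibitem{K-DSE}
J.~Kock.
\emph{Polynomial functors and combinatorial Dyson--Schwinger equations}.
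J. Math. Phys. 58 (2017), 041703. arXiv:1512.03027.

\bibitem{Lambek}
J.~Lambek.
\emph{A fixpoint theorem for complete categories}.
Math. Z. 103 (1968), 151--161.

\bibitem{Osius}
G.~Osius.
\emph{Categorical set theory: a characterization of the category of sets}.
J. Pure Appl. Algebra 4 (1974), 79--119.

\bibitem{Taylor}
P.~Taylor.
\emph{Practical Foundations of Mathematics}.
Cambridge University Press, 1999.

\bibitem{Vidmar}
J.~Vidmar.
\emph{Polynomial functors and W-types for groupoids}.
PhD thesis, University of Leeds, 2018.

\end{thebibliography}

\end{document}
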